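\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Recovering curved cracks in a three-dimensional elastic body from one force measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a homogeneous isotropic elastic body in three dimensions that contains unknown traction-free cracks and cavities. The body is pulled apart at two boundary points along a chord transversal to the boundary. We prove that the resulting displacement on any boundary patch determines the defect, among all defects for which the damaged body has trivial first homology modulo two. This covers finitely many curved, kinked or branched cracks without holes in a simply connected body. The load is explicit and independent of the defect, and no a priori bounds are needed. If the patch contains a loaded point, the Lam\'e parameters are determined as well. For a crack of arbitrary topology, we show that one generic smooth load suffices.

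The choice of load echoes the two-point test of Granados, Marzuola and Rodriguez, for the null space of rigid motions. A hidden crack would split the body into parts that are separately in equilibrium, and an analysis of the Boussinesq--Cerruti singularity shows that every such part must contain both loaded points.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper concerns a basic uniqueness question of nondestructive testing:
\begin{itemize}
\item \textbf{Problem}: A three-dimensional homogeneous, isotropic, linear elastic body $\Om$ contains an unknown system $K$ of traction-free cracks and cavities. Find finitely many boundary loads, chosen without knowledge of $K$, whose boundary displacements determine $K$.
\end{itemize}
The difficulty is that a crack leaves no trace if it lies along a surface that carries no traction. Uniform tension, for example, misses every crack in a plane parallel to the direction of tension. Moreover, the stress that probes one part of $K$ is distorted by the unknown remainder of $K$. We show that, for defects without holes, a single explicit load overcomes both difficulties.

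\subsection{Stored energy of a body with a defect}
Let $\Om\subset\R^3$ be a bounded domain with $C^\infty$ boundary. We write $n$ for unit normals, taken outward on $\p\Om$.

\begin{definition}\label{def:defect}
A \emph{defect} is a compact, possibly empty, set $K\subset\Om$ with the following properties.
\begin{enumerate}
\item The set $U=\Om\setminus K$ is connected and is a finite union of Lipschitz domains.
\item There is a closed set $K^e\subset\p K$ of finite length such that $K\setminus K^e$ is dense in $K$, and every point of $\p K\setminus K^e$ has a coordinate cylinder in which $K$ is the graph, or the closed subgraph, of a $C^2$ function.
\end{enumerate}
We call $K^e$ the set of \emph{edges} and the graphs in (2) the \emph{faces}. A \emph{crack} is a defect with empty interior. A defect is \emph{simple} if $H_1(U;\Zt)=0$.
\end{definition}

Here length means one-dimensional Hausdorff measure. By Alexander duality, if $\Om$ is simply connected, then every defect with finitely many contractible components is simple. Examples are finite disjoint unions of smoothly embedded discs and balls.

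Let $\mu>0$ and $3\lambda+2\mu>0$. A displacement $u:U\to\R^3$ has strain and stress
\[
\eps(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u)=\lambda(\dv u)I+2\mu\,\eps(u),
\]
and stored energy $\frac12\int_U\sigma(u):\eps(u)\,dx$. The energy vanishes exactly on the six-dimensional space $\mathcal R$ of infinitesimal rigid motions.

\subsection{The governing equations and the associated inverse problem}
Under a boundary load $g$, equilibrium is described by
\begin{equation}\label{bvp}
\begin{cases}
\dv\sigma(u)=0&\text{in } U,\\
\sigma(u)n=0&\text{on each side of a face of $K$ that lies in } U,\\
\sigma(u)n=g&\text{on }\p\Om .
\end{cases}
\end{equation}
The load must be \emph{equilibrated}, meaning that it annihilates $\mathcal R$, and $u$ is defined modulo $\mathcal R$. A single point force is never equilibrated. For two distinct points $P,Q\in\p\Om$, the equilibrated pairs of point forces are the multiples of the \emph{two-point load}
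\begin{equation}\label{load}
g_{P,Q}=(P-Q)\,(\delta_P-\delta_Q).
\end{equation}
We call $(P,Q)$ \emph{transversal} if $P-Q$ is tangent to $\p\Om$ at neither $P$ nor $Q$. The ends of a diameter of $\Om$ are always transversal. If $\Om$ is convex, so are the ends of any chord that meets $\Om$.

Fix a nonempty open set $\Gamma\subset\p\Om$. The \emph{measurement} is the restriction of $u$ to $\Gamma$, away from any point forces, modulo $\mathcal R$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(P,Q)$ be transversal, and apply the load $g_{P,Q}$.
\begin{enumerate}
\item If $P\in\Gamma$, the measurement determines $\lambda$ and $\mu$, whatever the defect.
\item For given $\lambda$ and $\mu$, two simple defects with the same measurement are equal.
\end{enumerate}
\end{theorem}

The topological hypothesis can be dropped if the load is allowed to be generic. Let $\mathcal G$ be the Fr\'echet space of smooth equilibrated loads supported in $\overline\Gamma$.

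\begin{theorem}\label{thm:generic}
Let $\lambda,\mu$ be given and let $K$ be any crack. There is a residual set of loads $g\in\mathcal G$ for which no other defect has the same measurement as $K$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} needs no information on the number, size, curvature or depth of the cracks. It has no analogue in antiplane shear or electrical conduction, where a short piece of a flow line or flow surface is invisible to any single measurement \cite{FV}.
\end{remark}

\subsection{Earlier work}
Most of the theory of crack identification concerns the conductivity equation; see the survey \cite{BV}. Friedman and Vogelius \cite{FV} proved that two currents, applied through pairs of point electrodes, determine a crack in the plane. In three dimensions, Alessandrini and DiBenedetto \cite{AD} obtained uniqueness from two measurements for perfectly conducting cracks and for planar insulating cracks. Curved insulating cracks are determined by infinitely many measurements \cite{Eller,GV}, and Alessandrini \cite[Problem 4.1]{Al} asked for finitely many currents that determine them. Our problem is the elastic counterpart of that question.

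In three-dimensional elasticity, the closest result is that of Andrieux, Ben Abda and Bui \cite{ABB}, who identify \emph{planar} cracks by the reciprocity gap method. Cavities are determined by one load; see Morassi and Rosset \cite{MR}. That argument relies on the volume enclosed by a cavity. Recent single-measurement results for traction-free scatterers treat polygons and use reflection across flat sides \cite{HRV}. To our knowledge, no finite set of loads was previously known to determine a curved crack in three-dimensional elasticity.

\subsection{The two-point method}
Granados, Marzuola and Rodriguez \cite{GMR} study an inclusion in antiplane shear for which the data operator annihilates the constants. A single singular solution then fails a compatibility condition. They use instead a difference of two singular solutions, keep one pole as an anchor, and show that their range test holds exactly when both poles lie in the inclusion.

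Our choice of load echoes this two-point test, for the null space $\mathcal R$. The compatible pair of singularities is now \eqref{load}, and we apply the compatibility condition to unknown parts of the body. If two simple defects have the same measurement, a face of one is a traction-free surface for the stress of the other. This surface extends to an analytic set that cuts the body into parts, each in equilibrium by itself. Such a part cannot contain just one of the loaded points, and it cannot miss both. It remains to show that the analytic set does not run into $P$ or $Q$. This is the main step, and it depends on the fine structure of the stress under a point force in a compressible material.

Following a hidden piece of boundary by analytic continuation is an idea familiar from the work of Alessandrini and Rondi on polyhedral scatterers \cite{AR}. For curved surfaces we replace their reflections by Nagano's argument for analytic vector fields \cite{Na} and a theorem of Borel and Haefliger \cite{BH}.

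\subsection{Outline}
Section \ref{sec:direct} treats the direct problem and its behavior at the loaded points. Section \ref{sec:walls} studies traction-free surfaces. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:param} and \ref{sec:shape}, and Theorem \ref{thm:generic} in Section \ref{sec:generic}. Section \ref{sec:concl} lists what remains open. Appendix \ref{app} contains the half-space computations.

\section{\bf The Direct Problem}\label{sec:direct}

We first recall the solution of Boussinesq and Cerruti for a point force $F$ at the origin of the half-space $\HH=\{y_3>0\}$; see \cite[Chapter 3]{Jo}. Primes on vectors denote their first two components. Set
\[
\kappa=\frac{\mu}{\lambda+\mu}>0,\qquad A(y)=F_3\log(|y|+y_3)-\frac{F'\cdot y'}{|y|+y_3}.
\]
The displacement $u_F$ and its stress are given by
\begin{gather}
4\pi\mu\,u_F=\frac{F}{|y|}+\frac{(F\cdot y)\,y}{|y|^3}+\kappa\,(-\p_1A,\,-\p_2A,\,\p_3A),\label{uF}\\
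\Sigma:=2\pi\sigma(u_F)=-3\,\frac{F\cdot y}{|y|^5}\,y\otimes y+\kappa\begin{pmatrix}\tau&0\\0&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}\p_2^2A&-\p_1\p_2A\\-\p_1\p_2A&\p_1^2A\end{pmatrix}.\label{Sigma}
\end{gather}
This form of the solution is verified in Appendix \ref{app}. The field $u_F$ is homogeneous of degree $-1$ and solves the Lam\'e system off the closed negative $y_3$-axis. Its traction vanishes on $\p\HH\setminus\{0\}$, and
\begin{equation}\label{netforce}
-\int_{\HH\cap\{|y|=r\}}\sigma(u_F)\,\frac{y}{|y|}\,dS=F\qquad(r>0).
\end{equation}

Near $P$ we use Cartesian coordinates centered at $P$ in which $\Om=\{x_3>\gamma(x')\}$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$, and we take $F=P-Q$. Near $Q$ we do the same with $F=Q-P$. Let $u^s$ be the sum of the two fields \eqref{uF}, each multiplied by a smooth cutoff that equals one near its pole. The cutoffs have small disjoint supports that miss $K$.

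A solution of \eqref{bvp} is a field $u$ such that
\begin{equation}\label{weak}
\int_U\sigma(u):\nabla\phi\,dx=\langle g,\phi\rangle .
\end{equation}
For a smooth load we require $u\in H^1(U)^3$, and \eqref{weak} for all $\phi\in H^1(U)^3$. For $g=g_{P,Q}$ we require $u-u^s\in H^1(U)^3$, and \eqref{weak} for those $\phi\in H^1(U)^3$ that are smooth near $P$ and $Q$.

\begin{theorem}\label{thm:direct}
For every defect, and for $g$ smooth and equilibrated or $g=g_{P,Q}$, problem \eqref{bvp} has a solution, unique modulo $\mathcal R$. It is real-analytic in $U$ and smooth up to $\p\Om$ away from point forces. It is $C^1$ up to the faces of $K$, where $\sigma(u)n=0$ holds pointwise.
\end{theorem}

\begin{proof}
Korn's inequality and Rellich's theorem hold on each of the finitely many Lipschitz domains that make up $U$. Since $U$ is connected, the energy is coercive on $H^1(U)^3/\mathcal R$. This settles the case of a smooth load.

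Now let $g=g_{P,Q}$. On $\p\Om$ near $P$ we have $x_3=O(|x|^2)$ and $n=-e_3+O(|x|)$. By \eqref{Sigma}, $\Sigma e_3=O(|x_3|\,|x|^{-3})$. Hence
\begin{equation}\label{residual}
|\nabla_{\p\Om}^m(\sigma(u^s)n)|\le C_m|x|^{-1-m}\qquad(m\ge0),
\end{equation}
and likewise at $Q$. In particular $\sigma(u^s)n\in L^{4/3}(\p\Om)$. Traces of $H^1$ functions lie in $L^4(\p\Om)$, so
\[
\ell(\phi)=\int_U\dv\sigma(u^s)\cdot\phi\,dx-\int_{\p\Om}\sigma(u^s)n\cdot\phi\,dS
\]
is bounded on $H^1(U)^3$; the derivatives are taken pointwise away from $P,Q$. Green's formula and \eqref{netforce} give
\[
\int_U\sigma(u^s):\nabla\phi\,dx=\langle g,\phi\rangle-\ell(\phi)
\]
for $\phi$ smooth near $P,Q$. Since $g$ is equilibrated, $\ell$ vanishes on $\mathcal R$. Thus there is a unique $w\in H^1(U)^3/\mathcal R$ with $\int_U\sigma(w):\nabla\phi\,dx=\ell(\phi)$ for all $\phi$, and $u=u^s+w$ is the solution. The regularity statements are standard for the traction problem \cite{ADN}.
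\end{proof}

To magnify a neighborhood of $P$, put $\Psi_r(y)=(ry',\,ry_3+\gamma(ry'))$, so that $\Psi_r(y)=\Psi_1(ry)$. For $\omega\in\R^3$, we pull back the vector field $\sigma(u)\omega$ and normalize it:
\[
X^r_\omega=2\pi r^3\,(D\Psi_r)^{-1}\,(\sigma(u)\omega)\circ\Psi_r .
\]

\begin{lemma}\label{lem:blowup}
Let $g=g_{P,Q}$. As $r\to0$,
\[
r\,u\circ\Psi_r\to u_F\quad\text{and}\quad X^r_\omega\to\Sigma\omega\qquad\text{in } C^\infty_{\rm loc}(\overline\HH\setminus\{0\}).
\]
The fields $X^r_\omega$ are tangent to $\p\HH$. The same statements hold at $Q$.
\end{lemma}

\begin{proof}
Since $r^{-1}\Psi_r$ tends to the identity in $C^\infty_{\rm loc}$, it suffices to show that $w_r=r\,w\circ\Psi_r$ tends to zero. As $w\in L^6(U)$, the $L^6$ norm of $w_r$ on bounded sets is $O(r^{1/2})$. On compact subsets of $\overline\HH\setminus\{0\}$, the field $w_r$ solves a homogeneous system whose coefficients converge smoothly to those of the Lam\'e system. By \eqref{residual}, its traction is $O(r)$ in every $C^m$ norm. The local estimates of \cite{ADN} give $w_r\to0$. Tangency follows from the symmetry of the stress, since $n\cdot\sigma(u)\omega=\omega\cdot\sigma(u)n=0$.
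\end{proof}

\section{\bf Traction-Free Surfaces}\label{sec:walls}

Let $u$ solve \eqref{bvp} and write $\sigma=\sigma(u)$. A \emph{wall} of $\sigma$ is a nonempty embedded $C^2$ surface $S\subset U$ on which $\sigma n=0$. Walls are the only places where another defect can hide.

\begin{lemma}\label{lem:reduce}
Let $K$ and $\tilde K$ be defects with the same measurement for the same load and Lam\'e parameters. Normalize their displacements so that $u=\tilde u$ on $\Gamma$. Let $\mathcal O$ be a component of $\Om\setminus(K\cup\tilde K)$ adjacent to $\Gamma$. Then $u=\tilde u$ in $\mathcal O$. If $\tilde K\not\subset K$, then $\sigma(u)$ has a wall.
\end{lemma}

\begin{proof}
The field $u-\tilde u$ has zero displacement and traction on an open piece of $\Gamma$. Its extension by zero across this piece solves the Lam\'e system and is therefore analytic. Hence $u=\tilde u$ in $\mathcal O$.

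Suppose $\tilde K\not\subset K$. Then $\tilde K\setminus\tilde K^e$ has a point in $U$. The set $U\setminus\tilde K^e$ is connected, because $\tilde K^e$ is closed and has zero area. So this point can be reached from $\mathcal O$ by a path in $U\setminus\tilde K^e$. The first point of $\tilde K$ on the path lies in $U$ and on a face of $\tilde K$. Near that point, one side of the face belongs to $\mathcal O$. On that side $\sigma(u)=\sigma(\tilde u)$, so by continuity a piece of the face is a wall of $\sigma(u)$.
\end{proof}

Let $\mathcal L$ be the Lie algebra generated by the vector fields $\sigma\omega$, where $\omega\in\R^3$ is constant. Let $\mathcal L(x)\subset\R^3$ be its space of values at $x$. We define the \emph{degenerate set}
\[
Z=\{x\in U:\dim\mathcal L(x)<3\}\subset\{x\in U:\det\sigma(x)=0\}.
\]

\begin{lemma}\label{lem:Z}
The set $Z$ contains every wall and is the zero set of a real-analytic function on $U$. If $\omega(t)$ is piecewise continuous, every trajectory of $\dot x=\sigma(x)\omega(t)$ in $U$ that starts in $Z$ stays in $Z$.
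\end{lemma}

\begin{proof}
Since $\sigma$ is symmetric, the fields $\sigma\omega$ are tangent to every wall. So are their brackets, and hence walls lie in $Z$.

Enumerate as $\Delta_j$ the determinants of triples of iterated brackets of the fields $\sigma e_i$. They are polynomials in the derivatives of $\sigma$, so they extend holomorphically to one common complex neighborhood of $U$. If $c_j>0$ decrease fast enough, $\sum c_j\Delta_j^2$ converges locally uniformly there. Its zero set in $U$ is $Z$.

Let $\Phi_t$ be the local flow of $X=\sigma\omega$, with $\omega$ constant, and let $V\in\mathcal L$. Following \cite{Na}, consider the analytic curve
\[
t\mapsto D\Phi_t(x)^{-1}V(\Phi_t(x)).
\]
Its derivatives at $t=0$ are the vectors $\operatorname{ad}_X^mV(x)\in\mathcal L(x)$, so it stays in $\mathcal L(x)$. Together with time reversal, this shows that $\dim\mathcal L$ is constant along the flow. The last claim follows for piecewise constant $\omega(t)$. It follows in general by approximation, since $Z$ is closed in $U$.
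\end{proof}

The next lemma is the only place where the topology of $U$ enters.

\begin{lemma}\label{lem:separate}
Suppose that $H_1(U;\Zt)=0$ and $Z\ne U$. If $\sigma$ has a wall, then $U\setminus Z$ is disconnected.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Z}, $Z$ is a real-analytic set of dimension exactly two. The theorem of Borel and Haefliger \cite{BH} states that a real-analytic set of dimension $d$ has a fundamental class modulo two. This is a class in the Borel--Moore group $H_d^{BM}(\,\cdot\,;\Zt)$ that restricts to the generator at each regular point of dimension $d$. In particular $H_2^{BM}(Z;\Zt)\neq0$. By Poincar\'e--Alexander duality, this group is isomorphic to $H^1(U,U\setminus Z;\Zt)$. Now consider the exact sequence, with coefficients in $\Zt$,
\[
H^0(U)\to H^0(U\setminus Z)\to H^1(U,U\setminus Z)\to H^1(U)=0.
\]
If $U\setminus Z$ were connected, the first map would be onto, and the third group would vanish.
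\end{proof}

Finally, each component of $U\setminus Z$ is in equilibrium by itself.

\begin{lemma}\label{lem:flux}
Let $g=g_{P,Q}$ and let $E$ be a component of $U\setminus Z$. If $\phi\in H^1(U)^3$ vanishes near $P$ and $Q$, then
\begin{equation}\label{flux}
\int_E\sigma:\nabla\phi\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
The local flow $\Phi_t$ of $\sigma e_i$ preserves volume, because $\dv\sigma=0$. It preserves $E$ by Lemma \ref{lem:Z}. Thus for $\psi\in C_c^\infty(U)$, the integral $\int_E\psi\circ\Phi_t\,dx$ is constant for small $t$. Differentiating gives $\int_E\sigma e_i\cdot\nabla\psi\,dx=0$. By density, \eqref{flux} holds for all $\phi\in H^1(U)^3$ with compact support in $U$.

For general $\phi$, note that $\sigma$ is square integrable on the support of $\phi$. Truncating the components of $\phi$, we may assume that $\phi$ is bounded. A compact set of finite length in $\R^3$ has zero capacity \cite[Section 4.7]{EG}. So there are Lipschitz functions $0\le\eta_j\le1$, vanishing near $K^e$, with $\eta_j\to1$ almost everywhere and $\nabla\eta_j\to0$ in $L^2$. Since $\eta_j\phi\to\phi$ in $H^1(U)^3$, we may also assume that $\phi$ vanishes near $K^e$.

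By a partition of unity, it remains to treat $\phi$ supported in a coordinate cylinder in which $\p U$ is a $C^2$ graph with $\sigma n=0$. Let $d$ be the vertical distance to the graph, and put $\chi_\delta=\min\{1,(d/\delta-1)_+\}$. Then $\chi_\delta\phi$ has compact support in $U$, so
\[
\Big|\int_E\chi_\delta\,\sigma:\nabla\phi\,dx\Big|
=\Big|\int_E\phi\cdot\sigma\nabla\chi_\delta\,dx\Big|
\le C\sup_{\operatorname{supp}\phi\,\cap\{0<d<2\delta\}}|\sigma\nabla d| .
\]
The right side tends to zero with $\delta$, because $\sigma$ is continuous up to the graph and $\nabla d$ is normal to it.
\end{proof}

\section{\bf Uniqueness of the Inverse Parameter Problem}\label{sec:param}

The material constants can be read from the singularity at $P$. In the coordinates of Section \ref{sec:direct}, transversality means that $F_3\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For $y\in\p\HH$ with $|y|=1$, Lemma \ref{lem:blowup} shows that the measurement determines
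\[
u_F(y)=\lim_{r\to0}r\,u(\Psi_r(y)).
\]
Adding a rigid motion to $u$ does not change this limit. By \eqref{uF},
\[
e_3\cdot\big(u_F(y)+u_F(-y)\big)=\frac{(1+\kappa)F_3}{2\pi\mu},\qquad
y\cdot\big(u_F(y)-u_F(-y)\big)=-\frac{\kappa F_3}{2\pi\mu}.
\]
Since $F_3\ne0$ is known, these determine $1/\mu$ and $\kappa/\mu=1/(\lambda+\mu)$.
\end{proof}

\section{\bf The Inverse Shape Problem}\label{sec:shape}

In this section $g=g_{P,Q}$ and $(P,Q)$ is transversal. Our goal is to show that $Z$ stays away from $P$ and $Q$. We work at $P$ and rotate the tangential coordinates so that
\[
F=(F_1,0,F_3),\qquad F_3\neq0 .
\]
We begin with the half-space. Notice that $\det\Sigma$ can vanish on cones in $\HH$, so the brackets are needed.

\begin{lemma}\label{lem:half}
The vector fields $\Sigma\omega$, $\omega\in\R^3$, and their iterated brackets span $\R^3$ at every point of $\HH$.
\end{lemma}

\begin{proof}
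Let $Z_0\subset\HH$ be the degenerate set of $\Sigma$. It is invariant under dilations, since $\Sigma$ is homogeneous. Hence $Z_0=\Pi^{-1}(Y)$ for some $Y\subset\R^2$, where $\Pi(y)=y'/y_3$.

For $p\in\R^2$ and $a=1,2$, define
\[
V_a(p)=\tau(p,1)e_a,\qquad G(p)=(\p_1A,\p_2A)(p,1).
\]
The differential of $\Pi$ annihilates the radial term in \eqref{Sigma}. Therefore
\[
D\Pi(y)\,\Sigma(y)e_a=\kappa\,y_3^{-3}\,V_a(\Pi(y)).
\]
By Lemma \ref{lem:Z}, whose proof applies to $\Sigma$, the set $Y$ is invariant under the local flows of $V_1$ and $V_2$.

We claim that $\det\tau(p,1)=0$ for all $p\in Y$. Otherwise $V_1$ and $V_2$ are independent at some $p\in Y$. Then $Y$ contains a neighborhood of $p$, and $\det\Sigma$ vanishes on the open cone over this neighborhood. This contradicts the identity
\[
\det\Sigma=-3\kappa^2\,\frac{(F\cdot y)\,y_3^2}{|y|^5}\,\det\tau ,
\]
which follows from \eqref{Sigma}. The claim is proved.

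Since $\tau(p,1)$ is the adjugate of $DG(p)$, we obtain $DG\,V_a=(\det\tau)\,e_a=0$ on $Y$. Thus $G$ is constant along all trajectories of $V_a$ in $Y$. By Lemma \ref{lem:G}, the matrix $DG$ never vanishes, so one of $V_1,V_2$ is nonzero at each point. If $Y$ were nonempty, $G$ would therefore be constant on an arc. But the fibers of $G$ are finite, again by Lemma \ref{lem:G}. Hence $Z_0=\varnothing$.
\end{proof}

Lemma \ref{lem:half} is not uniform up to $\p\HH$, which is itself traction-free. It leaves open the possibility that a wall reaches $P$ inside a thin layer along the boundary. To exclude this, we move points of the layer toward the origin while keeping their depth almost unchanged.

\begin{lemma}\label{lem:layer}
There are $\epsilon\in(0,1/4)$ and $r_1>0$ with the following property. Let $0<r<r_1$, $|y'|=1$ and $0<y_3\le\epsilon$. Then, for some piecewise continuous $\omega(t)$, a trajectory of $\dot z=X^r_{\omega(t)}(z)$ in $\HH$ joins $y$ to a point $\hat y$ with
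\[
|\hat y'|\le\tfrac14,\qquad \tfrac12y_3\le\hat y_3\le2y_3 .
\]
\end{lemma}

\begin{proof}
We first consider the limit system $\dot z=\Sigma(z)\omega(t)$ on $\p\HH\setminus\{0\}$, with polar coordinates $(\rho,\theta)$. There $A=F_3\log\rho-F_1\cos\theta$. In the frame $(e_\rho,e_\theta)$, this gives
\begin{equation}\label{taupolar}
\tau=\frac1{\rho^2}\begin{pmatrix}F_3+F_1\cos\theta&F_1\sin\theta\\ F_1\sin\theta&-F_3\end{pmatrix}.
\end{equation}
Start at a point $z_0$ of the unit circle, and first use the control $\omega=\pm e_\theta$. Then $\omega\cdot z=0$ and
\[
\Sigma\omega=\pm\kappa\rho^{-2}(F_1\sin\theta\,e_\rho-F_3\,e_\theta).
\]
Since $F_3\ne0$, the angle changes monotonically and $d\log\rho/d\theta$ is bounded. So we reach the ray $\theta=\pi/2$ in finite time. On this ray $F\cdot z=0$, and the control $\omega=-(F_3e_\rho+F_1e_\theta)$ gives
\[
\Sigma\omega=-\kappa|F|^2\rho^{-2}e_\rho .
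\]
We follow the ray inward until $\rho\le1/8$. This produces a reference trajectory $z^*(t)$, $0\le t\le T$, in $\p\HH\setminus\{0\}$, and a piecewise continuous control $\omega(t)$, such that
\begin{equation}\label{level}
(F\cdot z^*(t))\,(\omega(t)\cdot z^*(t))=0\qquad(0\le t\le T).
\end{equation}

Since $X^r_\omega$ is tangent to $\p\HH$, its third component has the form $z_3\,b^r(z)\cdot\omega$. By Lemma \ref{lem:blowup} and \eqref{Sigma},
\[
b^r(z)\to-3\,\frac{F\cdot z}{|z|^5}\,z\qquad\text{locally uniformly on }\overline\HH\setminus\{0\}.
\]
Now solve $\dot z=X^r_{\omega(t)}(z)$ with the same function $\omega(t)$ and with $z(0)=y\in\HH$. As $y\to z_0$ and $r\to0$, Gronwall's inequality shows that $z(t)\to z^*(t)$ uniformly on $[0,T]$. Moreover $z_3(t)>0$, and by \eqref{level},
\[
\frac{z_3(T)}{y_3}=\exp\int_0^Tb^r(z(t))\cdot\omega(t)\,dt\to1 .
\]
So the conclusion holds for all $y$ near $z_0$ and all small $r$. Compactness of the unit circle finishes the proof.
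\end{proof}

We can now show that the loaded points serve as anchors.

\begin{theorem}\label{thm:anchor}
For every defect, $P$ and $Q$ have neighborhoods whose intersections $N_P$ and $N_Q$ with $\Om$ are connected, disjoint, and contained in $U\setminus Z$.
\end{theorem}

\begin{proof}
Take $\epsilon$ and $r_1$ from Lemma \ref{lem:layer}. The set $\mathcal C=\{|y|=1,\ y_3\ge\epsilon|y'|\}$ is compact in $\HH$. By Lemma \ref{lem:half}, finitely many iterated brackets of the fields $\Sigma e_i$ span $\R^3$ throughout $\mathcal C$. By Lemma \ref{lem:blowup}, the same brackets of the fields $X^r_{e_i}$ do so for $r<r_0$, for some $r_0\le r_1$. Thus $\Psi_r(\mathcal C)\cap Z=\varnothing$ for $r<r_0$. We take $r_0$ so small that
\[
N_P=\Psi_1(\{z\in\HH:|z|<r_0\})
\]
lies in $U$. Every point $z$ of $Z'=\Psi_1^{-1}(Z\cap N_P)$ then satisfies
\begin{equation}\label{slope}
0<z_3<\epsilon|z'| .
\end{equation}

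Suppose $z\in Z'$. Apply Lemma \ref{lem:layer} with $r=|z'|$ and $y=z/r$, and set $\hat z=r\hat y$. The image of the trajectory under $\Psi_r$ is a trajectory of the kind in Lemma \ref{lem:Z}, so $\Psi_1(\hat z)\in Z$. Also $|\hat z|<r<r_0$. Hence $\hat z\in Z'$, and
\[
\frac{\hat z_3}{|\hat z'|}\ge2\,\frac{z_3}{|z'|}.
\]
Repeating this step contradicts \eqref{slope}. Therefore $Z\cap N_P=\varnothing$. The argument at $Q$ is the same.
\end{proof}

The compatibility condition now gives a two-point principle.

\begin{theorem}\label{thm:twopoint}
Every component of $U\setminus Z$ contains both $N_P$ and $N_Q$. Consequently $U\setminus Z$ is connected. If $K$ is simple, then $\sigma(u)$ has no wall.
\end{theorem}

\begin{proof}
Let $E$ be a component. By Theorem \ref{thm:anchor}, each of $N_P,N_Q$ is either contained in $E$ or disjoint from $E$. Choose smooth cutoffs $\chi_P,\chi_Q$ that equal one near $P,Q$ and whose supports meet $\Om$ only in $N_P,N_Q$, respectively. Put $\chi=1-\chi_P-\chi_Q$.

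Suppose that $E$ contains $N_P$ and misses $N_Q$. Apply Lemma \ref{lem:flux} to $\phi=\chi\,(P-Q)$ and use \eqref{weak}:
\[
0=\int_E\sigma:\nabla\phi\,dx=-\int_U\sigma:\nabla\big(\chi_P\,(P-Q)\big)\,dx=-|P-Q|^2 .
\]
This is impossible, and the same holds with $P$ and $Q$ interchanged.

Suppose that $E$ misses both sets. Then $\phi=\chi u$ lies in $H^1(U)^3$ and equals $u$ on $E$. Lemma \ref{lem:flux} gives $\int_E\sigma(u):\eps(u)\,dx=0$. Thus $\eps(u)=0$ on $E$, and by analyticity on all of $U$. This contradicts \eqref{weak}.

So every component contains $N_P\cup N_Q$, and there is exactly one component. The last assertion follows from Lemma \ref{lem:separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $K$ and $\tilde K$ be simple defects with the same measurement. By Theorem \ref{thm:twopoint}, $\sigma(u)$ has no wall, so Lemma \ref{lem:reduce} gives $\tilde K\subset K$. Interchanging the two defects gives $K\subset\tilde K$.
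\end{proof}

\begin{remark}
The inclusion $\tilde K\subset K$ used only that $K$ is simple. Taking $K=\varnothing$, we see that in a simply connected body a transversal two-point load detects every nonempty defect, whatever its topology.
\end{remark}

\section{\bf Cracks of Arbitrary Topology}\label{sec:generic}

Fix a crack $K$, and let $u_g$ be the solution for $g\in\mathcal G$. Let $\mathcal J$ be the $21$-dimensional space of affine, symmetric, divergence-free tensor fields on $\R^3$. Affine strains are compatible, so each element of $\mathcal J$ is the stress of a quadratic solution of the Lam\'e system. For $x\in U$, write
\[
J_xg=\sigma(u_g)(x)+\sum_k y_k\,\p_k\sigma(u_g)(x)\in\mathcal J
\]
for the first-order Taylor polynomial of the stress. We begin with a standard consequence of reciprocity.

\begin{lemma}\label{lem:runge}
\begin{enumerate}
\item For each $x\in U$, the map $J_x:\mathcal G\to\mathcal J$ is onto.
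\item For each nonempty open piece $S$ of a face of $K$, the loads for which the jump $[u_g]$ vanishes on $S$ form a proper closed subspace of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a bounded functional on $H^1(U)^3$ that vanishes on $\mathcal R$ and is supported away from $\p\Om$. Let $v$ solve $\int_U\sigma(v):\nabla\phi\,dx=\ell(\phi)$ for all $\phi$. Then $\ell(u_g)=\int_{\p\Om}g\cdot v\,dS$. If this vanishes for all $g\in\mathcal G$, then $v$ agrees with a rigid motion on $\Gamma$. After subtracting that motion, $v$ has zero Cauchy data on $\Gamma$.

(1) Let $\beta$ be a linear functional on $\mathcal J$ with $\beta\circ J_x=0$, and let $B\Subset U$ be a ball centered at $x$. By interior estimates and the Hahn--Banach theorem, there is $h\in L^2(B)^3$ with the following property. For every solution $\phi$ in $\overline B$, the number $\ell(\phi)=\int_Bh\cdot\phi\,dx$ is the value of $\beta$ on the Taylor polynomial of $\sigma(\phi)$ at $x$. Unique continuation gives $v=0$ in the connected set $U\setminus\overline B$. Integrating by parts, we find that $\ell$ annihilates all polynomial solutions. Hence $\beta=0$.

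(2) Take $\ell(\phi)=\int_S\psi\,[\phi_1]\,dS$, where $\psi\ne0$ is continuous with compact support in $S$. Then $v$ solves the homogeneous Lam\'e system in $U$. If $\ell(u_g)=0$ for all $g$, unique continuation gives $v=0$ in $U$, and hence $\ell=0$. This is false, since $\phi$ can be chosen independently on the two sides of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
On a wall, $\det\sigma$ vanishes, so $\nabla\det\sigma$ is normal to the wall. Therefore, at each point $x$ of a wall, $J_xg$ lies in the algebraic set
\[
\mathcal N=\{s\in\mathcal J:\ \det s(0)=0,\ \ s(0)\,\nabla(\det s)(0)=0\}.
\]
The polynomial $\det s(0)$ is irreducible. The second expression does not vanish identically on its zero set, as the example $s(y)=\operatorname{diag}(1,1,y_1)$ shows. Hence $\dim\mathcal N\le19$.

Let $L\subset U$ be a closed segment parallel to a coordinate axis, with rational endpoints. By Lemma \ref{lem:runge}(1), $L$ is a finite union of closed segments $L'$ with the following property: for some $21$-dimensional subspace $\mathcal V\subset\mathcal G$, the map $J_x:\mathcal V\to\mathcal J$ is bijective for all $x\in L'$. The set
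\[
\mathcal B=\{g\in\mathcal G:J_xg\in\mathcal N\text{ for some }x\in L'\}
\]
is closed. Its intersection with any translate of $\mathcal V$ is a smooth image of $L'\times\mathcal N$, so it has measure zero in that translate. Thus $\mathcal B$ is nowhere dense. Every wall is locally a graph over a coordinate plane, so it meets one of the countably many segments $L$. It follows that $\sigma(u_g)$ has no wall for a residual set of $g$.

Apply Lemma \ref{lem:runge}(2) to a countable base of open pieces of the faces. On a smaller residual set, $[u_g]$ then vanishes identically on no open piece of a face.

Take such a $g$, and let $\tilde K$ be a defect with the same measurement. Lemma \ref{lem:reduce} gives $\tilde K\subset K$, and then $\tilde u=u_g$ in the connected set $U$. If $\tilde K\ne K$, some open piece of a face of $K$ lies outside $\tilde K$. Since $\tilde u$ is smooth across this piece, $[u_g]$ vanishes on it. This is a contradiction.
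\end{proof}

\section{\bf Conclusion}\label{sec:concl}

One transversal two-point load determines every simple system of traction-free cracks and cavities in a three-dimensional isotropic body, and no smaller number of measurements is possible.

We have not shown that one load, fixed in advance, works for all cracks with holes. A wall that spans the hole of an annular crack need not disconnect the body, and for this reason the exceptional set in Theorem \ref{thm:generic} depends on the crack. The proof of Theorem \ref{thm:main} also uses isotropy and compressibility. In the incompressible limit $\kappa=0$, the stress \eqref{Sigma} is purely radial and every cone with vertex at the origin is traction-free. Anisotropic bodies, contact between the crack faces, and stability estimates are not treated here.

\appendix
\section{\bf The half-space solution}\label{app}

We first verify \eqref{Sigma}. Off the closed negative $y_3$-axis, $A$ is harmonic and $\p_3^2A=-F\cdot y/|y|^3$. The sum of the first two terms in \eqref{uF} is divergence-free and has strain
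\[
-\p_3^2A\;I-3\,\frac{F\cdot y}{|y|^5}\,y\otimes y .
\]
The field $(-\p_1A,-\p_2A,\p_3A)$ has divergence $2\p_3^2A$. Its strain is block diagonal, with blocks $-(\p_a\p_bA)_{a,b\le2}$ and $\p_3^2A$. Using $\lambda\kappa/\mu=1-\kappa$ and $-\p_3^2A=\p_1^2A+\p_2^2A$, we obtain \eqref{Sigma}.

Both terms of \eqref{Sigma} are divergence-free. The first has resultant \eqref{netforce}, because the integral of $y\otimes y$ over the unit hemisphere is $\frac{2\pi}3I$. The second has no flux through horizontal planes and decays like $|y|^{-2}$, so its resultant is zero.

\begin{lemma}\label{lem:G}
Let $F=(F_1,0,F_3)$ with $F_3\ne0$, and let $G(p)=(\p_1A,\p_2A)(p,1)$ for $p\in\R^2$. Then $DG(p)\neq0$ for every $p$, and every fiber of $G$ is finite.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and put $R=\sqrt{1+|p|^2}$. The map $p\mapsto\zeta=p/(1+R)$ is a diffeomorphism onto the unit disc. Differentiating $A$ gives
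\[
G=\frac1R\Big(F_3\zeta-\frac{1+|\zeta|^2}{2}F_1+F_1(\operatorname{Re}\zeta)\,\zeta\Big)=m(|\zeta|^2)\,q(\zeta),
\]
where
\[
m(s)=\frac{1-s}{1+s},\qquad q(\zeta)=\frac{F_1}2(\zeta^2-1)+F_3\zeta .
\]
The polynomial $q$ has real coefficients, degree one or two, and simple roots. Also $q'(0)=F_3\neq0$.

We have
\[
\p_{\bar\zeta}G=m'\zeta q,\qquad \p_\zeta G=m'\bar\zeta q+mq',
\]
with $m>0$ and $m'<0$. If both derivatives vanish, then $\zeta q(\zeta)=0$ and $q'(\zeta)=0$, which is impossible. Hence $DG\neq0$.

The fiber $G=0$ consists of roots of $q$. Suppose $G=c\ne0$, and set $t=1/m(|\zeta|^2)$. Then
\[
q(\zeta)=ct,\qquad q(\bar\zeta)=\bar ct,\qquad (t+1)\,\zeta\bar\zeta=t-1 .
\]
Let $\zeta_i(t)$ be the roots of $q=ct$, and let $\zeta_j^*(t)$ be the roots of $q=\bar ct$, counted with multiplicity. Our value of $t$ is a zero of
\[
\prod_{i,j}\big((t+1)\,\zeta_i(t)\,\zeta_j^*(t)-(t-1)\big).
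\]
This product is symmetric in each set of roots, so it is a polynomial in $t$. It is nonzero for large $t$, since all the roots tend to infinity with $t$. Thus only finitely many values of $t$ occur, and each gives at most two values of $\zeta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{Al} G. Alessandrini. A small collection of open problems. arXiv:2003.11441, 2020.

\bibitem{AD} G. Alessandrini and E. DiBenedetto. Determining 2-dimensional cracks in 3-dimensional bodies: uniqueness and stability. \emph{Indiana Univ. Math. J.}, 46:1--82, 1997.

\bibitem{AR} G. Alessandrini and L. Rondi. Determining a sound-soft polyhedral scatterer by a single far-field measurement. \emph{Proc. Amer. Math. Soc.}, 133:1685--1691, 2005.

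\bibitem{ABB} S. Andrieux, A. Ben Abda, and H. D. Bui. Reciprocity principle and crack identification. \emph{Inverse Problems}, 15:59--65, 1999.

\bibitem{BH} A. Borel and A. Haefliger. La classe d'homologie fondamentale d'un espace analytique. \emph{Bull. Soc. Math. France}, 89:461--513, 1961.

\bibitem{BV} K. Bryan and M. Vogelius. A review of selected works on crack identification. In \emph{Geometric Methods in Inverse Problems and PDE Control}, IMA Vol. Math. Appl. 137, pages 25--46. Springer, 2004.

\bibitem{Eller} M. Eller. Identification of cracks in three-dimensional bodies by many boundary measurements. \emph{Inverse Problems}, 12:395--408, 1996.

\bibitem{EG} L. C. Evans and R. F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{FV} A. Friedman and M. Vogelius. Determining cracks by boundary measurements. \emph{Indiana Univ. Math. J.}, 38:527--556, 1989.

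\bibitem{GV} H. Garde and M. Vogelius. Reconstruction of cracks in Calder\'on's inverse conductivity problem using energy comparisons. arXiv:2305.06870, 2023.

\bibitem{GMR} G. Granados, J. L. Marzuola, and C. Rodriguez. Recovering elastic subdomains with strain-gradient elastic interfaces from force measurements: the antiplane shear setting. arXiv:2509.15171, 2025.

\bibitem{HRV} G. Hu, V. Rana, and M. Vashisth. Uniqueness in inverse elastic scattering from traction-free polygonal obstacles with a single incoming wave. arXiv:2610.11535, 2026.

\bibitem{Jo} K. L. Johnson. \emph{Contact Mechanics}. Cambridge University Press, 1985.

\bibitem{MR} A. Morassi and E. Rosset. Stable determination of cavities in elastic bodies. \emph{Inverse Problems}, 20:453--480, 2004.

\bibitem{Na} T. Nagano. Linear differential systems with singularities and an application to transitive Lie algebras. \emph{J. Math. Soc. Japan}, 18:398--404, 1966.

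\end{thebibliography}

\end{document}
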